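\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\ex}{{\mathbb{E}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\ind}{{\mathbf{1}}}
\newcommand{\Dm}{D_{\max}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defs}{Definition}

\title{A Short Proof of the Synchronization Threshold Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A codeword of length $N$ is sent over a discrete memoryless channel, starting
at one of $e^{N\alpha}$ equally likely instants. At all other times the
receiver sees noise. Tchamkerten, Chandar, and Wornell showed that the supremum
of the exponents $\alpha$ that permit reliable decoding is the largest
divergence between the output distribution of an input symbol and that of the
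noise. They also showed that exponentially many messages can be sent at every
smaller exponent.

We give a short, self-contained proof of both statements. The converse is one
variance bound, which shows that above the threshold the whole received
sequence is indistinguishable from noise. It covers all codebooks and decoders
at once, and shows that asymptotically no decoder beats a blind guess. The
direct part needs only Markov's inequality and the law of large numbers.
\end{abstract}

\begin{IEEEkeywords}
Asynchronous communication, likelihood ratio, second moment method, strong
converse, synchronization threshold
\end{IEEEkeywords}

\section{Introduction}
\label{intro}

Classical coding theorems tell the receiver where the codeword begins. Without
this information, the receiver must pick the message out of a long stretch of
noise, and a long enough stretch imitates every codeword. Tchamkerten, Chandar,
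and Wornell \cite[Theorem~1]{TCW} determined how long the stretch may be. Their
answer is an exponent, called the synchronization threshold.

Both halves of their proof use the method of types.\footnote{Our references to
\cite{TCW} are to the preprint of July 2007.} The converse considers two
constant codewords, with general codewords left as an extension, and confines
the transmission to disjoint slots. It writes the maximum a posteriori decision
as the sign of a random walk, and proves an anti-concentration bound for the
walk by perturbing types over a growing alphabet. The direct part analyzes an
empirical mutual information test over all splittings of the observation window.

Later work \cite{CTT,Pol,LT} contains more economical coding arguments. There
are also later converses for locating a known pattern \cite{CTW} and for
decoding within a prescribed delay (see \cite{CTT,Pol} and the summary in
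\cite[Theorem~1]{LT}). These statements do not by themselves give the converse
of \cite{TCW}, where the decoder may wait as long as it likes and need not find
the codeword.

In this paper we prove that converse by comparing each message with pure noise,
instead of comparing two messages with each other. The likelihood ratio of a
message against noise is an average over the starting times, so it suffices to
show that an average concentrates. We need no types, no slots, no reduction to
special codebooks, and no description of the optimal decoder. For the direct
part we cut known threshold decoding arguments down to what the theorem
requires.

Section~\ref{pform} gives the model and the origin of the techniques.
Section~\ref{result} states the theorem and describes the code,
Section~\ref{analysis} contains the proofs, and Section~\ref{conclusion}
comments on their scope. Beyond elementary inequalities, the proofs use only
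the weak law of large numbers.

\section{Problem formulation and background}
\label{pform}

The model is that of \cite{TCW}. A memoryless channel $Q(y|x)$ has finite
alphabets $\mathcal{X}$ and $\mathcal{Y}$ and an idle input
$\star\in\mathcal{X}$. As in \cite{TCW}, its capacity is assumed positive,
which means that the distributions $Q(\cdot|x)$ are not all equal. Hence
\[
\Dm\triangleq\max_x D\big(Q(\cdot|x)\|Q(\cdot|\star)\big)
=\max_x\sum_y Q(y|x)\ln\frac{Q(y|x)}{Q(y|\star)}
\]
lies in $(0,\infty]$.

There are $M\geq2$ equiprobable messages, and message $m$ has a codeword
$c(m)\in\mathcal{X}^N$. The starting time $\nu$ is uniform on $\{1,\ldots,A\}$
and independent of the message. The integer $A$ is called the asynchronism
level. The channel input is $c(m)$ at times $\nu,\ldots,\nu+N-1$ and $\star$ at
all other times. The decoder knows $A$, reads the outputs $Y_1,Y_2,\ldots$, and
declares a message at a stopping time $\tau$. A code is a codebook together
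with a decoder. We write $\pr_{m,l}$ for probability given that $m$ is sent and
$\nu=l$, and $\E$ for the event that the sent message is not the one declared.
Thus
\[
\pr(\E)=\frac1{MA}\sum_{m=1}^M\sum_{l=1}^A\pr_{m,l}(\E).
\]

\begin{defs}\label{def}
An exponent $\alpha\geq0$ is \emph{achievable} if for every $\varepsilon>0$
there are codes of arbitrarily large length $N$ with $\pr(\E)\leq\varepsilon$
at level $A=\lceil e^{(\alpha-\varepsilon)N}\rceil$. The \emph{synchronization
threshold} $\alpha(Q)$ is the supremum of the achievable exponents.
\end{defs}

\noindent This is the case $R=0$ of the definition in \cite{TCW}, whose further
requirement $\ln M/\ex(\tau-\nu)^+\geq R-\varepsilon$ then holds automatically.

We call $W_l=(Y_l,\ldots,Y_{l+N-1})$ the $l$th window. For $w\in\mathcal{Y}^N$
and $c\in\mathcal{X}^N$ we put $Q(w|c)=\prod_iQ(w_i|c_i)$ and
$Q(w|\star)=\prod_iQ(w_i|\star)$. Other distributions on $\mathcal{Y}$ are
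extended to windows in the same way.

The statistical problem closest to our converse is the detection of a signal at
an unknown position. There, lower bounds are commonly proved by showing that an
averaged likelihood ratio concentrates, often after truncation (see, e.g.,
\cite{DS,IS}). The same truncated second moment calculation proves the soft
covering lemma of channel resolvability \cite{Hay,Cuff}. In our setting the
shifts of one codeword take the place of the random codebook of that lemma.
That an unknown starting time can hide a transmission is also known from covert
communication \cite{BGT,AB}. The calculation is therefore borrowed. Our
contribution is to observe that it replaces the entire converse of \cite{TCW}.

\section{Results}
\label{result}

We prove the following theorem, due to Tchamkerten, Chandar, and Wornell.

\begin{thm}[{\cite[Theorem~1]{TCW}}]\label{main}
The synchronization threshold is $\alpha(Q)=\Dm$, whether $\Dm$ is finite or
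infinite. Moreover, every exponent $0\leq\alpha<\alpha(Q)$ is achieved by a
sequence of codes with $\lim_{N\to\infty}(\ln M)/N>0$.
\end{thm}

\noindent The converse in \cite{TCW} shows that above the threshold the error
probability stays away from zero. Proposition~\ref{converse} below gives more:
the probability of correct decoding is at most $1/M+O(1/N)$, uniformly over all
codes. A decoder that ignores the channel already attains $1/M$.

\subsection{Coding for asynchronous channels}
\label{scheme}

Fix $0\leq\alpha<\Dm$. Choose a symbol $a$ that attains $\Dm$, and
$p\in(0,1)$ with $p\Dm>\alpha$. Let $X$ equal $a$ with probability $p$ and
$\star$ otherwise. Let $Y$ be the corresponding output and $P_Y$ its
distribution. Then
\begin{equation}\label{means}
\ex\ln\frac{Q(Y|X)}{Q(Y|\star)}=p\Dm,
\qquad
\ex\ln\frac{Q(Y|X)}{P_Y(Y)}=I(X;Y),
\end{equation}
and $I(X;Y)>0$ because $Q(\cdot|a)\neq Q(\cdot|\star)$. We can therefore fix
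$r>0$ with
\begin{equation}\label{rate}
\alpha+r<p\Dm,\qquad r<I(X;Y).
\end{equation}

The codebook has $M=\lceil e^{rN}\rceil$ codewords, all of whose symbols are
independent copies of $X$. We say that message $m$ \emph{passes at} $l$ if
\begin{equation}\label{test}
Q(W_l|c(m))>NM\max\big\{A\,Q(W_l|\star),\;N\,P_Y(W_l)\big\}.
\end{equation}
The decoder examines $l=1,\ldots,A$ in turn. At the first $l$ at which some
message passes, it stops, so that $\tau=l+N-1$, and declares the smallest
message that passes. If there is no such $l$, it declares message $1$ at time
$A+N-1$.

The weights in \eqref{test} count the windows in which a false alarm can occur.
Up to the end of the codeword, at most $A$ windows contain only noise and at
most $N$ overlap the transmission. Both comparisons in \eqref{test} are known.
The one with $P_Y$ is Shannon's threshold test \cite{Sha}, and the one with
$Q(\cdot|\star)$ is used for a slotted model in \cite{STD}. The closest scheme
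is that of Li and Tchamkerten \cite{LT}, who also pair Shannon's test with a
likelihood ratio test against noise. We treat the overlapping windows as they do.

\section{Analysis}
\label{analysis}

We prove the converse first and the direct part second.

\begin{prop}[Converse]\label{converse}
Suppose that $\Dm<\infty$. Let $V<\infty$ be the maximum over $x$ of the
variance of $\ln[Q(Y|x)/Q(Y|\star)]$ when $Y\sim Q(\cdot|x)$. Then, for every
code and every $\eta>0$,
\begin{equation}\label{bound}
1-\pr(\E)\leq\frac1M+\frac{V}{N\eta^2}
+\sqrt{\frac{2N\,e^{N(\Dm+\eta)}}{A}}\;.
\end{equation}
\end{prop}

\begin{proof}
Let $\pr_\star$ be the law under which all outputs are i.i.d.\
$Q(\cdot|\star)$, and let $B_m$ be the event that the decoder stops and
declares $m$.\footnote{If the decoder is randomized, include its independent
random seed in the sample space. We do not require $\tau$ to be bounded, or
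even finite under $\pr_\star$.} Fix $m$, put $\gamma=e^{N(\Dm+\eta)}$, and
define
\[
L_l=\frac{Q(W_l|c(m))}{Q(W_l|\star)},\qquad
Z_l=L_l\,\ind\{L_l\leq\gamma\},\qquad
Z=\frac1A\sum_{l=1}^AZ_l .
\]
The product measures $\pr_{m,l}$ and $\pr_\star$ differ only in the $l$th
window, and $Q(y|\star)=0$ implies $Q(y|x)=0$ because $\Dm<\infty$. So $L_l$ is
the density of $\pr_{m,l}$ with respect to $\pr_\star$. In particular,
$\ex_\star Z_l\leq\ex_\star L_l=1$.

Under $\pr_{m,l}$, the variable $\ln L_l$ is a sum of $N$ independent terms,
each with mean at most $\Dm$ and variance at most $V$. Chebyshev's inequality
gives $\pr_{m,l}(L_l>\gamma)\leq V/(N\eta^2)$. Hence
\begin{equation}\label{change}
\pr_{m,l}(B_m)
\leq\pr_{m,l}(B_m\cap\{L_l\leq\gamma\})+\frac{V}{N\eta^2}
=\ex_\star[Z_l\ind_{B_m}]+\frac{V}{N\eta^2}.
\end{equation}

Under $\pr_\star$, the variables $Z_k$ and $Z_l$ are independent when
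$|k-l|\geq N$. There are fewer than $2NA$ other pairs $(k,l)$, and for each of
them $\cov_\star(Z_k,Z_l)\leq\ex_\star[Z_kZ_l]\leq\gamma\,\ex_\star Z_l\leq\gamma$.
Therefore
\[
\var_\star Z\leq 2N\gamma/A .
\]
Now average \eqref{change} over $l$. Since $Z\leq1+|Z-\ex_\star Z|$ and
$\ex_\star|Z-\ex_\star Z|\leq\sqrt{\var_\star Z}$, we get
\begin{equation}\label{noise}
\frac1A\sum_{l=1}^A\pr_{m,l}(B_m)
\leq\pr_\star(B_m)+\frac{V}{N\eta^2}+\sqrt{\frac{2N\gamma}{A}}\;.
\end{equation}
The events $B_m$ are disjoint, so $\sum_m\pr_\star(B_m)\leq1$. Averaging
\eqref{noise} over $m$ gives \eqref{bound}.
\end{proof}

\begin{prop}[Achievability]\label{direct}
Let $0\leq\alpha<\Dm\leq\infty$, and let $r$ be as in Section~\ref{scheme}. For
any sequence of levels $A\leq\lceil e^{\alpha N}\rceil$ there are codes with
$M=\lceil e^{rN}\rceil$ messages such that $\pr(\E)\to0$ as $N\to\infty$.
\end{prop}

\begin{proof}
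Use the scheme of Section~\ref{scheme}, and fix the sent message $m$ and the
starting time $\nu$. Probabilities refer to both the codebook and the channel.
The decoder is correct unless some $m'\neq m$ passes at some $l\leq\nu$ (a
false alarm), or $m$ does not pass at $\nu$ (a miss).

\emph{False alarm.} Let $m'\neq m$. The codeword $c(m')$ is independent of the
outputs.
\begin{itemize}
\item If $l\leq\nu-N$, then $W_l$ is pure noise. Given $c(m')$, the ratio
$Q(W_l|c(m'))/Q(W_l|\star)$ has mean at most $1$. By Markov's inequality, $m'$
passes at $l$ with probability at most $1/(NMA)$.
\item If $\nu-N<l\leq\nu$, condition on $W_l$ instead. All inputs are $a$ or
$\star$, so $P_Y(W_l)>0$, and the ratio $Q(W_l|c(m'))/P_Y(W_l)$ has mean $1$.
By Markov's inequality, $m'$ passes at $l$ with probability at most $1/(N^2M)$.
\end{itemize}
There are at most $MA$ pairs $(m',l)$ of the first kind and at most $MN$ of the
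second. So a false alarm has probability at most $2/N$.

\emph{Miss.} The pairs $(X_i,Y'_i)=(c_i(m),Y_{\nu+i-1})$, $1\leq i\leq N$, are
independent copies of $(X,Y)$. Message $m$ passes at $\nu$ if
\[
\frac1N\sum_{i=1}^N\ln\frac{Q(Y'_i|X_i)}{Q(Y'_i|\star)}>\frac{\ln(NMA)}N
\quad\text{and}\quad
\frac1N\sum_{i=1}^N\ln\frac{Q(Y'_i|X_i)}{P_Y(Y'_i)}>\frac{\ln(N^2M)}N .
\]
The right sides are at most $\alpha+r+o(1)$ and $r+o(1)$, respectively. By
\eqref{means} and the law of large numbers, the left sides converge in
probability to $p\Dm$ and $I(X;Y)$. This includes the case $\Dm=\infty$, where
each term of the first sum is almost surely greater than $-\infty$ and equals
$+\infty$ with a fixed positive probability. By \eqref{rate}, the probability
of a miss tends to zero.

Neither estimate depends on $m$ or $\nu$, so the mean of $\pr(\E)$ over the
random codebook tends to zero. For each $N$, choose a codebook whose error
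probability is at most this mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{direct}, every $0\leq\alpha<\Dm$ is achievable, with
$(\ln M)/N\to r>0$. If $\Dm=\infty$, nothing more is needed. Otherwise let
$\alpha>\Dm$, put $\eta=(\alpha-\Dm)/3$, and take
$0<\varepsilon<\min\{\eta,1/2\}$. The level in Definition~\ref{def} then
satisfies $A\geq e^{N(\Dm+2\eta)}$. Since $M\geq2$, Proposition~\ref{converse}
gives, for every code,
\[
\pr(\E)\geq\frac12-\frac{V}{N\eta^2}-\sqrt{2Ne^{-N\eta}}\;.
\]
This exceeds $\varepsilon$ for all large $N$, so $\alpha$ is not achievable.
\end{proof}

\section{Concluding remarks}
\label{conclusion}

Inequality \eqref{noise} holds with any event in place of $B_m$. Above the
threshold, the law of the output given any message therefore approaches that of
pure noise in total variation. The receiver cannot even tell whether anything
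was sent, which is why the form of the decoder plays no role in the converse.

We have treated only the threshold theorem. Two separate contributions of
\cite{TCW} are not reproved here. One is the lower bound on the achievable
exponents at positive rate, with rate measured against the expected delay
\cite[Theorem~2]{TCW}. The other is a decoding rule that depends on the channel
only through $Q(\cdot|\star)$; the rule \eqref{test} also uses $Q(\cdot|a)$.

\end{document}
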